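\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ratio ergodic theorems: From Hopf to all amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise ratio ergodic theorem for nonsingular actions of
arbitrary amenable groups: along a suitable subsequence of any F{\o}lner
sequence, almost every point sees the correct ratio in most of the
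translates of the F{\o}lner set which contain it. The proof combines a
one-sided inequality with the exchange of numerator and denominator.
We then show that a countable group has a ratio ergodic theorem in density
if and only if it is amenable; Hochman had obtained such a theorem under
polynomial growth. We also answer in the negative his question whether the
Besicovitch property is necessary for the ratio ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The ratio ergodic theorem of Hopf~\cite{Hopf} and Hurewicz~\cite{Hurewicz}
takes the place of Birkhoff's theorem when there is no invariant probability
measure. Birkhoff's theorem holds for all amenable groups, by the work of
Lindenstrauss~\cite{Lindenstrauss}, but the ratio theorem has been much harder
to extend. It holds along balls in $\Z^d$~\cite{Feldman,Hochman10} and along
the balls of a well-chosen metric on the Heisenberg groups~\cite{Jarrett},
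with proofs which rest on the Besicovitch covering property.
Hochman~\cite{Hochman13} showed that it fails along every sequence of finite
sets in $\bigoplus_{n\geq1}\Z$, and along word balls in the Heisenberg group
and in free groups. He also found a substitute: in a group of polynomial
growth, the ratios along a suitable sequence of balls converge once a set of
indices of density zero is omitted. This left two problems. The first is to
find which groups have such a theorem, and in particular whether all amenable
groups do. The second, stated as open in~\cite{Hochman13}, is whether the
Besicovitch property is necessary for the unmodified theorem.

\smallskip

We solve both problems. Our starting point is the proof of Hopf's theorem by
Rugh and Thomine~\cite{RughThomine}. They use the covering argument of
Katznelson and Weiss~\cite{KatznelsonWeiss} to bound the upper limit of the
ratios, and obtain the lower bound by exchanging the two functions. For a
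general amenable group, we bound the upper limit of the \emph{mean} of the
ratios over all translates of a F{\o}lner set which contain a given point.
The exchange then gives more than a lower bound. It controls the mean of the
inverse ratios, and the two estimates together force most of the individual
ratios to be close to the limit.

\smallskip

For general amenable groups, the closest earlier result is the weak ratio
theorem of Danilenko~\cite{Danilenko}, extended to locally compact groups by
Avraham-Re'em and Peterzil~\cite{ARP}. There the averaging sets come from
hyperfiniteness, and they depend on the action and on the point. Ours depend
only on the group. For free groups, Bowen and Nevo~\cite{BowenNevo} proved
convergence of ratios along horospheres, to a limit which need not be the
ratio of the integrals.

\begin{definition}\label{def:Spaced}
Let $G$ be a locally compact second countable group, with left Haar measure
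$|\cdot|$. A sequence $(F_n)$ of compact sets of positive measure is
\emph{F{\o}lner} if $|kF_n\setminus F_n|/|F_n|\to0$, uniformly for $k$ in
compact sets. We call it \emph{spaced} if:
\begin{equation}\label{eq:Spaced}
 \Theta:=\sup_{n}\ \sup_{k\in F_nF_n^{-1}}\ \sum_{m>n}
 \frac{|kF_m\setminus F_m|}{|F_m|}<+\infty .
\end{equation}
\end{definition}

The group $G$ is amenable if and only if it has a F{\o}lner sequence. Every
F{\o}lner sequence has a spaced subsequence: choose the $m$-th term so that
the quotient in~\eqref{eq:Spaced} is at most $2^{-m}$ for all $k$ coming from
the earlier terms. For instance, the cubes $[0,2^n)^d$ in $\Z^d$ are spaced.
The condition plays the role of temperedness in~\cite{Lindenstrauss}, but is
not implied by it.

\smallskip

A \emph{nonsingular action} is a Borel action of $G$ on a standard Borel
space $X$ which preserves the null sets of a $\sigma$-finite measure $\mu$.
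It need not be free, ergodic or conservative. We fix a positive Borel version
$\omega(\gamma,x)$ of $\frac{\dd\mu\circ\gamma}{\dd\mu}(x)$, and write:
\begin{equation*}
 U_\gamma f(x):=f(\gamma x)\,\omega(\gamma,x),
 \qquad
 S_Ff:=\int_F U_\gamma f\dd\gamma .
\end{equation*}
Given $f$, $g\in L^1(X,\mu)$ with $g>0$, let $h=h(f,g)$ be the conditional
expectation of $f/g$, for the finite measure $g\mu$, on the $G$-invariant
Borel sets. Thus $h$ is $G$-invariant, and for every invariant set $A$:
\begin{equation}\label{eq:Limit}
 \int_A f\dd\mu=\int_A hg\dd\mu .
\end{equation}
For an ergodic action, $h=\int f\dd\mu/\int g\dd\mu$.

\begin{theorem}[A ratio ergodic theorem for amenable groups]\label{thm:Main}
Let $(F_n)$ be a spaced F{\o}lner sequence in a locally compact second
countable group $G$. Consider any nonsingular action of $G$, and let $f$,
$g\in L^1(X,\mu)$ with $g>0$. Then, for almost every $x$:
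\begin{equation}\label{eq:Main}
 \lim_{n\to+\infty}\frac1{|F_n|}\int_{F_n}
 \left|\frac{S_{F_n}f}{S_{F_n}g}(\gamma^{-1}x)-h(x)\right|\dd\gamma=0 .
\end{equation}
\end{theorem}

When $G$ is countable we use the counting measure, and the chain rule
$U_\gamma U_{\gamma'}=U_{\gamma'\gamma}$ gives, almost everywhere:
\begin{equation}\label{eq:Translates}
 \frac{S_{F}f}{S_{F}g}(\gamma^{-1}x)
 =\frac{S_{F\gamma^{-1}}f}{S_{F\gamma^{-1}}g}(x).
\end{equation}
So~\eqref{eq:Main} concerns the ordinary Hopf ratios at $x$, taken over the
right translates of $F_n$ which contain the identity $e$. By Hochman's
counterexample, one cannot in general replace the mean by a prescribed
translate.

\smallskip

Call a sequence $(E_n)$ of nonempty finite subsets of a countable group
\emph{ratio ergodic} if $S_{E_n}f/S_{E_n}g\to h$ almost everywhere, for every
nonsingular action and all $f$, $g$ as above. Call it \emph{ratio ergodic in
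density} if, for almost every $x$, the convergence holds outside a set of
indices of density zero, which may depend on $x$.

\begin{theorem}[Convergence in density]\label{thm:Density}
A countable group has a sequence which is ratio ergodic in density if and only
if it is amenable. In that case, the sequence can be chosen F{\o}lner.
\end{theorem}

As far as we know, existence is new for every finitely generated amenable
group of superpolynomial growth. Unlike Hochman's balls, our sets are not
nested. The converse holds in a strong form
(Proposition~\ref{prop:NonAmenable}): every countable non-amenable group has
one ergodic measure preserving action for which no sequence of finite sets
gives the correct limits, even in measure.

\smallskip

We now turn to the second problem. Recall that $(E_n)$ is \emph{Besicovitch}
if there is a constant $C$ with the following property: for every finite
$A\subset G$ and every choice of indices $(n(a))_{a\in A}$, some subfamily of
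$(E_{n(a)}a)_{a\in A}$ covers $A$ and covers no point of $G$ more than $C$
times. Under a hypothesis which he calls almost centrality, Hochman proved
that if $(E_n)$ is ratio ergodic, then $(DE_n)$ is Besicovitch for some finite
set $D$~\cite[Theorem~1.1]{Hochman13}. That hypothesis cannot be removed.

\begin{theorem}[The Besicovitch property is not necessary]\label{thm:Besicovitch}
There is a countable group $G$ with an increasing F{\o}lner sequence $(E_n)$
of symmetric sets, with union $G$, which is ratio ergodic although $(DE_n)$
is not Besicovitch for any nonempty finite set $D\subset G$.
\end{theorem}

Section~\ref{sec:MainLemmas} contains a covering lemma and the one-sided
inequality (Lemma~\ref{lem:Principal}). Theorem~\ref{thm:Main} is deduced in
Section~\ref{sec:Proof}. It is then used in the proofs of
Theorem~\ref{thm:Density}, in Section~\ref{sec:Density}, and of
Theorem~\ref{thm:Besicovitch}, in Section~\ref{sec:Besicovitch}.

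\section{Main lemmas}\label{sec:MainLemmas}

Fix a spaced F{\o}lner sequence $(F_n)$, a nonsingular action, and an
integrable Borel function $g$ which is positive everywhere. For Borel
functions $f$, $\varphi\geq0$, set:
\begin{equation*}
 S_nf:=S_{F_n}f,\qquad
 R_n(f,g):=\frac{S_nf}{S_ng},\qquad
 M_n\varphi(x):=\frac1{|F_n|}\int_{F_n}\varphi(\gamma^{-1}x)\dd\gamma .
\end{equation*}
We put $R_n(f,g):=0$ on the null set $\{S_ng=+\infty\}$, so that these
functions are defined everywhere. By Fubini's theorem, changing $\varphi$ on
a null set changes $M_n\varphi$ only on a null set. The change of variables
$\int f\cdot(\varphi\circ\gamma^{-1})\dd\mu=\int(U_\gamma f)\,\varphi\dd\mu$
yields, for $f_1$, $f_2\geq0$:
\begin{equation}\label{eq:Duality}
 \int f_1\,M_nR_n(f_2,g)\dd\mu
 =\frac1{|F_n|}\int\frac{S_nf_1\cdot S_nf_2}{S_ng}\dd\mu
 =\int f_2\,M_nR_n(f_1,g)\dd\mu .
\end{equation}

In place of the indicator of a union of tiles, we use the function
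\begin{equation*}
 Q_nY:=M_nR_n(\one_Yg,g),
\end{equation*}
where $Y\subset X$ is a Borel set. It takes values in $[0,1]$. The point of
the outer mean is that $Q_nY$ varies slowly along orbits, with a bound which
does not depend on the measure.

\begin{lemma}\label{lem:Tiles}
Let $Y\subset X$ be a Borel set and $f\geq0$.
\begin{enumerate}[(i)]
\item $\int f\,Q_nY\dd\mu=\int_Y g\,M_nR_n(f,g)\dd\mu$. In particular,
$\int g\,Q_nY\dd\mu=\int_Yg\dd\mu$.
\item If $Q_nY(x)>0$, then $kx\in Y$ for some $k\in F_nF_n^{-1}$.
\item For all $x\in X$ and $k\in G$,
$|Q_nY(kx)-Q_nY(x)|\leq|kF_n\setminus F_n|/|F_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is~\eqref{eq:Duality} with $f_1=f$ and $f_2=\one_Yg$. If
$Q_nY(x)>0$, then $S_n(\one_Yg)(\gamma^{-1}x)>0$ for some $\gamma\in F_n$.
Hence $\gamma'\gamma^{-1}x\in Y$ for some $\gamma'\in F_n$, which is (ii).

\smallskip

Let $\varphi:=R_n(\one_Yg,g)$. By left invariance of the Haar measure:
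\begin{equation*}
 Q_nY(kx)=\frac1{|F_n|}\int_{k^{-1}F_n}\varphi(\gamma^{-1}x)\dd\gamma .
\end{equation*}
Both $k^{-1}F_n\setminus F_n$ and $F_n\setminus k^{-1}F_n$ have measure
$|kF_n\setminus F_n|$, and $0\leq\varphi\leq1$. This gives (iii).
\end{proof}

The next lemma is a fractional covering lemma. As in the lemmas of Vitali and
of Lindenstrauss~\cite{Lindenstrauss}, the selection runs from the largest
scale to the smallest.

\begin{lemma}\label{lem:Covering}
Let $f\geq0$ be integrable, $\alpha>0$ and $p\leq q$. For $p\leq n\leq q$,
let $X_n$ be a Borel subset of $\{M_nR_n(f,g)>\alpha\}$. There are Borel sets
$Y_n\subset X_n$ such that $u:=\sum_{n=p}^qQ_nY_n$ satisfies
$0\leq u\leq2+\Theta$ everywhere, and:
\begin{equation}\label{eq:Covering}
 \frac12\int_{X_p\cup\dots\cup X_q}g\dd\mu
 \leq\int ug\dd\mu
 \leq\frac1\alpha\int uf\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_{q+1}:=0$. For $n=q,q-1,\dots,p$, define:
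\begin{equation*}
 Y_n:=X_n\cap\{u_{n+1}<1\},\qquad u_n:=u_{n+1}+Q_nY_n .
\end{equation*}
Then $u=u_p$. Suppose that $u(x)>0$, and let $n$ be the smallest index with
$Q_nY_n(x)>0$. By Lemma~\ref{lem:Tiles}(ii), there is $k\in F_nF_n^{-1}$
with $kx\in Y_n$, so that $u_{n+1}(kx)<1$. By Lemma~\ref{lem:Tiles}(iii)
and~\eqref{eq:Spaced}:
\begin{equation*}
 u(x)=u_n(x)\leq1+u_{n+1}(x)\leq1+u_{n+1}(kx)+\Theta\leq2+\Theta .
\end{equation*}

A point of $X_n$ either belongs to $Y_n$ or satisfies $u\geq u_{n+1}\geq1$.
Hence $\one_{X_p\cup\dots\cup X_q}\leq u+\sum_n\one_{Y_n}$. We integrate
against $g\mu$. Since $\sum_n\int_{Y_n}g\dd\mu=\int ug\dd\mu$ by
Lemma~\ref{lem:Tiles}(i), we get the first inequality
in~\eqref{eq:Covering}. The same lemma gives the second:
\begin{equation*}
 \int uf\dd\mu=\sum_n\int_{Y_n}g\,M_nR_n(f,g)\dd\mu
 \geq\alpha\sum_n\int_{Y_n}g\dd\mu=\alpha\int ug\dd\mu .\qedhere
\end{equation*}
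\end{proof}

If only large scales are used, $u$ is almost invariant. This leads to the
one-sided inequality, with no loss in the constant.

\begin{lemma}\label{lem:Principal}
Let $f\geq0$ be integrable. Then, almost everywhere:
\begin{equation}\label{eq:OneSided}
 \overline h:=\limsup_{n\to+\infty}M_nR_n(f,g)\leq h(f,g).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h(f,g)\geq0$. If~\eqref{eq:OneSided} fails, there are
$0<\beta<\alpha$ such that $B:=\{\overline h>\alpha\}\cap\{h\leq\beta\}$ has
positive measure. Let $c:=\int_Bg\dd\mu>0$, and:
\begin{equation*}
 X_n:=\{M_nR_n(f,g)>\alpha\}\cap\{h\leq\beta\}.
\end{equation*}
For each $p$ we have $B\subset\bigcup_{n\geq p}X_n$, so we can choose $q$
such that $X_p\cup\dots\cup X_q$ has $g\mu$-measure at least $c/2$. Let
$u^{(p)}$ be the function given by Lemma~\ref{lem:Covering}. It vanishes
outside the invariant set $\{h\leq\beta\}$, by Lemma~\ref{lem:Tiles}(ii).

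\smallskip

Fix $k\in G$. By the F{\o}lner property, $kF_n$ meets $F_n$ for some $n$,
that is, $k\in F_nF_n^{-1}$. By~\eqref{eq:Spaced}, the series
$\sum_m|kF_m\setminus F_m|/|F_m|$ therefore converges. Hence, by
Lemma~\ref{lem:Tiles}(iii):
\begin{equation}\label{eq:AlmostInvariant}
 \sup_{x\in X}|u^{(p)}(kx)-u^{(p)}(x)|
 \leq\sum_{m\geq p}\frac{|kF_m\setminus F_m|}{|F_m|}
 \xrightarrow[p\to+\infty]{}0 .
\end{equation}

The sequence $(u^{(p)})$ is bounded in $L^\infty(X,\mu)$. Let $u\geq0$ be a
weak-$*$ cluster point. Composition with $k$ is weak-$*$ continuous, as it is
the adjoint of $U_{k^{-1}}$. So~\eqref{eq:AlmostInvariant} gives $u\circ k=u$
almost everywhere, for each $k$. A function with this property agrees almost
everywhere with an invariant Borel function (this is clear for countable $G$;
see~\cite[Appendix~B]{Zimmer} in general). By~\eqref{eq:Limit}, we get
$\int uf\dd\mu=\int uhg\dd\mu$.

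\smallskip

Finally, $u$ vanishes almost everywhere outside $\{h\leq\beta\}$. Passing to
the limit in~\eqref{eq:Covering} gives $\int ug\dd\mu\geq c/4>0$, and:
\begin{equation*}
 \alpha\int ug\dd\mu\leq\int uf\dd\mu=\int uhg\dd\mu\leq\beta\int ug\dd\mu .
\end{equation*}
This contradicts $\beta<\alpha$.
\end{proof}

\section{Proof of the ratio ergodic theorem}\label{sec:Proof}

Lemma~\ref{lem:Principal} bounds a mean of ratios from above, and does not say
how the individual ratios are distributed. Following~\cite{RughThomine}, we
apply it a second time with $f$ and $g$ exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Assume first that $f>0$. Let $h:=h(f,g)$ and $h':=h(g,f)$.
By~\eqref{eq:Limit}, for every invariant set $A$:
\begin{equation*}
 \int_Ag\dd\mu=\int_Ah'f\dd\mu=\int_Ah'hg\dd\mu .
\end{equation*}
Hence $hh'=1$ almost everywhere. Write $R_n:=R_n(f,g)$, so that
$R_n(g,f)=1/R_n$ almost everywhere. Lemma~\ref{lem:Principal}, applied to the
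pairs $(f,g)$ and $(g,f)$, gives almost everywhere:
\begin{equation}\label{eq:TwoSides}
 \limsup_{n\to+\infty}M_n(R_n)\leq h,
 \qquad
 \limsup_{n\to+\infty}M_n(1/R_n)\leq1/h .
\end{equation}
Since $h$ is invariant, it commutes with $M_n$. By the Cauchy--Schwarz
inequality:
\begin{align*}
 \bigl(M_n|R_n-h|\bigr)^2
 &\leq M_n(R_n)\cdot M_n\left(\frac{(R_n-h)^2}{R_n}\right)\\
 &=M_n(R_n)\cdot\bigl(M_n(R_n)-2h+h^2M_n(1/R_n)\bigr).
\end{align*}
By~\eqref{eq:TwoSides}, the first factor has a finite upper limit. The second
is non-negative, and its upper limit is at most $h-2h+h=0$. Thus
$M_n|R_n-h|\to0$ almost everywhere, which is~\eqref{eq:Main}.

\smallskip

A general $f$ is the difference of the positive functions $|f|+g$ and
$|f|+g-f$. Both the ratios and $h(f,g)$ are linear in $f$, so the triangle
inequality concludes the proof.
\end{proof}

\begin{remark}
Although we did not need it, Lemma~\ref{lem:Covering} also contains a ratio
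maximal inequality. For $f\geq0$ and $\alpha>0$:
\begin{equation*}
 \int_{\{\sup_nM_nR_n(f,g)>\alpha\}}g\dd\mu
 \leq\frac{4+2\Theta}{\alpha}\int f\dd\mu .
\end{equation*}
Without the outer mean, inequalities of this kind are tied to the Besicovitch
property~\cite{Hochman10}.
\end{remark}

Taking $g\equiv1$, we recover the integral of a function from almost every
orbit, by a formula whose averaging sets do not depend on the action.

\begin{corollary}[Hurewicz's theorem, amenable version]
Let $(F_n)$ be a spaced F{\o}lner sequence in a countable group, acting
nonsingularly and ergodically on a probability space $(X,\mu)$. For
$f\in L^1(X,\mu)$, almost everywhere:
\begin{equation*}
 \lim_{n\to+\infty}\frac1{|F_n|}\sum_{\gamma\in F_n}
 \frac{S_{F_n\gamma^{-1}}f}{S_{F_n\gamma^{-1}}1}=\int f\dd\mu .
\end{equation*}
\end{corollary}

For an increasing sequence of finite subgroups, $\Theta=0$ and all the
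translates in~\eqref{eq:Translates} coincide. We recover a classical
consequence of the martingale theorem, which is used in
Section~\ref{sec:Besicovitch}.

\begin{corollary}\label{cor:Subgroups}
An increasing sequence of finite subgroups with union $G$ is ratio ergodic.
\end{corollary}

\section{Hopf, density version}\label{sec:Density}

From now on $G$ is countable. We begin with the obstruction for non-amenable
groups. It uses a transient random walk indexed by a tree, an object studied
by Benjamini and Peres~\cite{BenjaminiPeres}. As in the construction of random
interlacements~\cite{Sznitman}, an invariant measure is obtained by forgetting
the origin of the trajectories.

\begin{proposition}\label{prop:NonAmenable}
Let $G$ be countable and non-amenable. There are a free, ergodic, measure
preserving action of $G$ on a non-atomic $\sigma$-finite space $(X,\mu)$, and
non-negative integrable functions $f_1$, $f_2$, $g$ with $\int g\dd\mu=1$,
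such that the following holds. For every finite $F\subset G$, the set
\begin{equation*}
 A_F:=\left\{\Bigl|S_Ff_i-S_Fg\int f_i\dd\mu\Bigr|<\frac15\,S_Fg
 \ \text{ for }i=1,2\right\}
\end{equation*}
has $g\mu$-measure less than $1/2$.
\end{proposition}

\begin{proof}
By Kesten's criterion~\cite{Kesten}, $G$ carries a symmetric finitely
supported probability measure $\pi$ whose convolution operator on $\ell^2(G)$
has norm $\rho<1$. Replacing $\pi$ by a convolution power, we assume
$\rho<1/3$.

\smallskip

Let $\Gamma$ be the free group on $a$, $b$, seen as a $4$-regular tree with
edges $\{v,va\}$ and $\{v,vb\}$, rooted at its identity $o$. For
$\gamma\in G$, let $\Pbb_\gamma$ be the law of the random map
$\phi:\Gamma\to G$ with $\phi(o)=\gamma$ whose increments
$\phi(v)^{-1}\phi(va)$ and $\phi(v)^{-1}\phi(vb)$ are all independent with
law $\pi$. Let $\tilde\mu:=\sum_\gamma\Pbb_\gamma$. The set of maps with
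prescribed values on a finite subtree has as its $\tilde\mu$-measure the
product of $\pi(\phi(v)^{-1}\phi(v'))$ over the edges $\{v,v'\}$ of that
subtree. Hence $\tilde\mu$ is preserved by the commuting actions
$\phi\mapsto\gamma\phi$ of $G$ and $\phi\mapsto\phi(w\,\cdot)$ of $\Gamma$.
On the increments, $\Gamma$ acts as a non-trivial Bernoulli shift, which is
ergodic, essentially free and non-atomic.

\smallskip

For all $\gamma$, $\gamma'\in G$:
\begin{equation*}
 \Ebb_\gamma\bigl[\#\phi^{-1}(\gamma')\bigr]
 \leq1+\sum_{n\geq1}4\cdot3^{n-1}\rho^n<+\infty .
\end{equation*}
We may thus restrict to the invariant conull set $\Omega$ of finite-to-one
maps whose increments have trivial stabilizer in $\Gamma$. Fix an enumeration
of $G$ and a Borel linear order on $\Omega$. In each $\Gamma$-orbit, consider
the finitely many maps for which $\phi(o)$ comes earliest in the enumeration,
and keep the smallest. This defines a Borel fundamental domain, which we
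identify with $X:=\Omega/\Gamma$. Let $\mu$ be the restriction of $\tilde\mu$
to it. All fundamental domains give the same measure on $X$, so $G$ preserves
$\mu$. The $G$-orbits in $\Omega$ are the sets of maps with given increments.
Hence the action of $G$ on $X$ is free and ergodic, and $\mu$ has no atoms.

\smallskip

Let $g(\phi):=\#\phi^{-1}(e)$. This is the number of points of the
$\Gamma$-orbit of $\phi$ in $\{\phi(o)=e\}$, so $g\mu$ is the image of
$\Pbb_e$ in $X$. In particular $\int g\dd\mu=1$. Choose $B\subset X$ with
$\int_Bg\dd\mu=1/2$, and set:
\begin{equation*}
 f_1:=\sum_{s\in G}\pi(s)\,g\circ s,\qquad f_2:=\one_Bg .
\end{equation*}
Their integrals are $1$ and $1/2$. For a finite set $F$:
\begin{equation}\label{eq:Counts}
 S_Fg(\phi)=\sum_{v\in\Gamma}\one_{F^{-1}}(\phi(v)),
 \qquad
 S_Ff_1(\phi)=\sum_{v\in\Gamma}\sum_{s\in G}\pi(s)\one_{F^{-1}}(\phi(v)s).
\end{equation}

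Enumerate $\Gamma\setminus\{o\}$ as $v_1,v_2,\dots$, with each vertex after
its parent, and let $I_j:=\one_{F^{-1}}(\phi(v_j))$. Under $\Pbb_e$, the
conditional expectation of $I_j$ given $\phi(v_1),\dots,\phi(v_{j-1})$ is
\begin{equation*}
 q_j:=\sum_{s\in G}\pi(s)\one_{F^{-1}}(\phi(v_j^-)s),
\end{equation*}
where $v_j^-$ is the parent of $v_j$. That of $2^{-I_j}$ is therefore
$1-q_j/2\leq\exp(-q_j/2)$. So $\prod_{j\leq J}2^{-I_j}\exp(q_j/2)$ is a
supermartingale in $J$. Every vertex has at least three children,
so~\eqref{eq:Counts} gives $\sum_jq_j\geq3S_Ff_1$ and $\sum_jI_j\leq S_Fg$.
By Fatou's lemma:
\begin{equation}\label{eq:Exponential}
 \int\exp\Bigl(\frac32S_Ff_1-(\log2)\,S_Fg\Bigr)\,g\dd\mu\leq1 .
\end{equation}

The functions $S_Fg$ and $S_Ff_2$ are integer valued. On $A_F$, the condition
for $i=2$ excludes the values $0$ and $1$ for $S_Fg$, so $S_Fg\geq2$. The
condition for $i=1$ gives $S_Ff_1\geq\frac45S_Fg$. On $A_F$, the exponent
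in~\eqref{eq:Exponential} is thus at least $2(\frac65-\log2)>1$. Hence
$\int_{A_F}g\dd\mu\leq\exp(-1)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Density}]
Let $G$ be amenable, and let $(F_n)$ be a spaced F{\o}lner sequence. A
\emph{block of order $n$} is a list of the $|F_n|$ sets $F_n\gamma^{-1}$,
$\gamma\in F_n$. We form $(E_i)$ by writing, for $n=1,2,\dots$ in turn,
$|F_{n+1}|$ blocks of order $n$. Right translation does not change
$|kF\setminus F|$, so $(E_i)$ is F{\o}lner.

\smallskip

Given an action and functions $f$, $g$, let
$\delta_i:=|S_{E_i}f/S_{E_i}g-h|$. By Theorem~\ref{thm:Main}
and~\eqref{eq:Translates}, the mean of $\delta_i(x)$ over a block of order
$n$ tends to $0$ for almost every $x$. Hence
$\frac1N\sum_{i\leq N}\delta_i(x)\to0$ when $N$ runs through the ends of the
blocks. Each block but the first is no longer than the list which precedes
it, and $\delta_i\geq0$, so the same holds along all $N$. It follows that
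$\delta_i(x)\to0$ outside a set of indices of density zero.

\smallskip

Conversely, suppose that $G$ is non-amenable and that $(E_i)$ is ratio ergodic
in density. Take the action of Proposition~\ref{prop:NonAmenable}, and any
positive integrable $g_0$. We apply the hypothesis to the pairs $(f_1,g_0)$,
$(f_2,g_0)$ and $(g,g_0)$, and take quotients. Almost every $x$ then belongs
to $A_{E_i}$ for a set of indices $i$ of density one. By dominated
convergence:
\begin{equation*}
 \lim_{N\to+\infty}\frac1N\sum_{i\leq N}\int_{A_{E_i}}g\dd\mu=1 .
\end{equation*}
This is impossible, since each integral is less than $1/2$.
\end{proof}

\section{Hopf, without Besicovitch}\label{sec:Besicovitch}

We add one element to each term of a chain of finite subgroups. Let $K_0$ be
the trivial group, and define inductively:
\begin{equation*}
 H_n:=K_n\times K_n,\qquad K_{n+1}:=H_n\rtimes\{e,j_n\},
\end{equation*}
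where the involution $j_n$ swaps the two factors. We identify $K_n$ with the
first factor of $H_n$, so that:
\begin{equation}\label{eq:Transverse}
 K_n\cap j_nK_nj_n=\{e\}.
\end{equation}
Let $G:=\bigcup_nK_n$ and $E_n:=H_n\cup\{j_n\}$. The extra element will
destroy the Besicovitch property, but it is negligible in every action.

\begin{proposition}\label{prop:Negligible}
For every nonsingular action of $G$ and every positive $f\in L^1(X,\mu)$,
almost everywhere:
\begin{equation*}
 \lim_{n\to+\infty}\frac{U_{j_n}f}{S_{H_n}f}=0 .
\end{equation*}
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$, and set:
\begin{equation*}
 B_n:=\{U_{j_n}f>\eps S_{H_n}f\},
 \qquad
 m_n:=\frac1{|K_n|}\int\max_{\gamma\in K_n}U_\gamma f\dd\mu .
\end{equation*}
Then $0\leq m_n\leq\int f\dd\mu$. By the Borel--Cantelli lemma, it is enough
to prove the telescoping bound:
\begin{equation}\label{eq:Telescope}
 \int_{B_n}f\dd\mu\leq\frac2\eps\,(m_n-m_{n+1}).
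\end{equation}

Fix $n$, and a point $x$ at which the chain rule holds for all pairs of
elements of $G$. Give each $\gamma\in K_{n+1}$ the mass
$\nu(\gamma):=U_\gamma f(x)$. Say that $\gamma$ is \emph{bad} if
$\gamma x\in B_n$, or equivalently if $\nu(j_n\gamma)>\eps\,\nu(H_n\gamma)$.
We call the cosets $K_n\gamma\subset K_{n+1}$ \emph{rows}, and the largest
mass of a point in a row its \emph{height}. Choose one row of maximal height,
the \emph{top row}, and let $\Delta(x)$ be the sum of the heights of all the
other rows.

\smallskip

Let $L$ be one of the two cosets of $H_n$ in $K_{n+1}$. The other one is
$j_nL$, and both are unions of rows. Let $W$ be the set of bad points of $L$.
We claim that $\nu(W)\leq\Delta(x)/\eps$, and may assume $W\neq\emptyset$.

If $j_n\gamma$ lies outside the top row for some $\gamma\in W$, then
$\Delta(x)\geq\nu(j_n\gamma)>\eps\nu(L)\geq\eps\nu(W)$. Otherwise $j_nW$ is
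contained in the top row, which is then disjoint from $L$. In that case, if
$\gamma$, $\gamma'\in W$ lie in the same row, then $\gamma'\gamma^{-1}$
belongs to both $K_n$ and $j_nK_nj_n$, so $\gamma=\gamma'$
by~\eqref{eq:Transverse}. Thus $W$ has at most one point in each row, and
none in the top row. Hence $\nu(W)\leq\Delta(x)$, and the claim is proved.

\smallskip

Adding the contributions of the two cosets, we get almost everywhere:
\begin{equation*}
 \sum_{\gamma\in K_{n+1}}U_\gamma(\one_{B_n}f)\leq\frac2\eps\,\Delta .
\end{equation*}
The left-hand side has integral $|K_{n+1}|\int_{B_n}f\dd\mu$. The height of
the row $K_n\gamma$ is $U_\gamma(\max_{\kappa\in K_n}U_\kappa f)$, which has
integral $|K_n|m_n$. There are $|K_{n+1}|/|K_n|$ rows, and the height of the
top row has integral $|K_{n+1}|m_{n+1}$. Therefore
$\int\Delta\dd\mu=|K_{n+1}|(m_n-m_{n+1})$, which gives~\eqref{eq:Telescope}.
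\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Besicovitch}]
The sets $E_n$ are symmetric, and $K_n\subset E_n\subset K_{n+1}$, so they
increase to $G$. They are F{\o}lner, since $|kE_n\setminus E_n|\leq1$ for
$k\in K_n$.

\smallskip

Let $f$, $g$ be positive and integrable. By
Proposition~\ref{prop:Negligible}, both $S_{E_n}f/S_{H_n}f$ and
$S_{E_n}g/S_{H_n}g$ tend to $1$ almost everywhere. By
Corollary~\ref{cor:Subgroups}, $S_{H_n}f/S_{H_n}g\to h$. Hence
$S_{E_n}f/S_{E_n}g\to h$ almost everywhere. This extends to all integrable
$f$ by linearity, so $(E_n)$ is ratio ergodic.

\smallskip

Let $D$ be finite and nonempty, and choose $N$ with $D\subset K_N$. For
$n\geq N$:
\begin{equation*}
 DE_nj_n=(K_{n+1}\setminus H_n)\cup D .
\end{equation*}
Among the elements $j_m$ with $m\geq N$, this set contains only $j_n$. So the
family $(DE_nj_n)_{N\leq n<N+r}$ covers $\{j_N,\dots,j_{N+r-1}\}$, and no
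proper subfamily does. It covers each point of $D$ exactly $r$ times. Since
$r$ is arbitrary, $(DE_n)$ is not Besicovitch.
\end{proof}

\end{document}
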